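# A short proof of the motivic Cattani–Deligne–Kaplan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terenzi proved that the exceptional locus of a Nori motivic local system is a countable union of strict closed subvarieties, defined over the algebraic closure of any field of definition and permuted by its Galois group. We give a short proof of the full theorem. The motivic Galois group of a fibre is the stabilizer of a single submotive, and we spread out that submotive. The proof does not use the theorem of the fixed part, the fundamental exact sequences of motivic Galois groups, their invariance under field extension, or resolution of singularities.

## 1. The theorem

Let $X$ be a smooth connected complex variety and $M$ a Nori motivic local system on $X$. Write $\langle M\rangle$ for the Tannakian category generated by $M$. For $x\in X(\mathbb C)$, write $x^*M$ for the fibre, which is a Nori motive over $\mathbb C$, and $M_x$ for its underlying $\mathbb Q$-vector space. There are three closed subgroups

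$$H_x\subset G_x^\odot\subset G_x\qquad\text{of }\mathrm{GL}(M_x).$$

Here $G_x$ and $H_x$ are the Tannaka groups of $\langle M\rangle$ and $\langle x^*M\rangle$. The group $G_x^\odot$ is the kernel of the action of $G_x$ on the Artin objects of $\langle M\rangle$. The first inclusion is checked in (2) below. The *exceptional locus* is

$$\mathrm{EL}(M)=\{x\in X(\mathbb C): H_x\neq G_x^\odot\}.$$

A *model* over a subfield $k\subset\mathbb C$ is a $k$-variety $X_k$ with a motivic local system $M_k$ whose base change is $(X,M)$.

**Theorem 1** (Terenzi [T, Theorem 3.5 and Proposition 3.10]).

(i) *$\mathrm{EL}(M)$ is a countable union of sets $S(\mathbb C)$, with $S\subsetneq X$ a closed algebraic subvariety.*

*Suppose that $(X,M)$ has a model over $k\subset\mathbb C$, and let $\bar k$ be the algebraic closure of $k$ in $\mathbb C$.*

(ii) *The maximal closed subvarieties contained in $\mathrm{EL}(M)$, and the maximal irreducible ones, are defined over $\bar k$.*

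(iii) *$\mathrm{EL}(M)$ is stable under $\mathrm{Aut}(\mathbb C/k)$. In particular, $\mathrm{Gal}(\bar k/k)$ permutes the closed subvarieties of $X_{\bar k}$ contained in $\mathrm{EL}(M)$.*

### Previous work

The Hodge-theoretic analogue of (i) is due to Cattani–Deligne–Kaplan [CDK] for pure variations and to Brosnan–Pearlstein–Schnell [BPS] for mixed ones. André [A, Théorème 5.2] treated families of pure motives built from motivated cycles. Kreutz [Kr] proved an $\ell$-adic analogue.

The only earlier proof of Theorem 1 that I know is Terenzi's. Beyond the general formalism of Nori motivic sheaves, it uses the following.

1. Jacobsen's exact sequence $\pi_1^{\rm alg}(X)\to G_{\rm mot}(X)\to G_{\rm mot}(k)\to1$, a motivic theorem of the fixed part proved with Hodge-theoretic input ([J]; [T, Theorem 1.25]).
2. The invariance of motivic Galois groups under extensions of algebraically closed fields, deduced from that sequence [T, Proposition 2.11].
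3. The exact sequence $1\to G_{\rm mot}(\bar F)\to G_{\rm mot}(F)\to\mathrm{Gal}(\bar F/F)\to1$, applied to function fields [HM, Theorem 9.1.16].
4. Hironaka's embedded resolution of singularities, together with a birational invariance lemma for $\mathrm{EL}$ [T, Lemma 3.6].

### What is new

The proof below uses none of these four ingredients. It forms no motivic Galois group over any field other than $\mathbb C$. It consists of two short lemmas and one spreading-out construction (Proposition 4). The construction shows both that $H_x$ can only shrink under specialization and that $H_x=G_x^\odot$ at generic points. The second lemma also gives Galois stability. Section 6 deduces Terenzi's second main theorem, on splitting loci, from the same proposition.

No statement of [T] is used. As in [T], we work over a countable field and consider generic points of subvarieties. Spreading out over a proper parameter space is modelled on Weil's argument for algebraic cycles [W], as adapted by André [A]. Cutting out a group by a line follows Deligne [D].

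## 2. Standard inputs

### Nori motivic sheaves

For a variety $Y$ over a subfield of $\mathbb C$, let $\mathcal M(Y)$ be the abelian tensor category of Nori motivic sheaves with rational coefficients. We use the heart of the ordinary (constructible) t-structure, which avoids shifts. We need three general properties of the formalism of Ivorra–Morel, Terenzi and Tubach [IM, Te, Tu]. None of them concerns Galois groups.

**(F1) Pullback.** Every morphism of schemes $f:Y'\to Y$, not necessarily linear over a common ground field, induces an exact tensor functor $f^*:\mathcal M(Y)\to\mathcal M(Y')$, compatibly with composition.

**(F2) Continuity.** If $Y=\varprojlim Y_i$ is a cofiltered limit with affine transition maps, then $\mathcal M(Y)$ is the filtered 2-colimit of the $\mathcal M(Y_i)$.

**(F3) Betti realization.** For a complex variety $Y$ there is a faithful exact tensor functor $B$ from $\mathcal M(Y)$ to constructible sheaves on $Y(\mathbb C)$. For a morphism $f$ of complex varieties, $f^*$ has a right adjoint $f_*$, and $B$ commutes with $f^*$, $f_*$ and the adjunction maps. An object $N$ is dualizable if and only if $BN$ is a local system.

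For derived categories, (F1) and (F2) are Tubach's extension of Nori motives to all quasi-compact quasi-separated $\mathbb Q$-schemes [Tu, the Proposition and Corollary in the Introduction]. Continuity is inherited there from Voevodsky motives. Both properties pass to the hearts because pullbacks are t-exact, as one sees on $\ell$-adic realizations; see also [RT, §4.2]. Property (F3) is the degree-zero part of the six-functor formalism [IM, Theorem 5.1], [Te], together with [Tu, §2] for dualizability.

These foundations are common to the two proofs. The paper [T] checks by hand the cases of (F1) and (F2) that it needs, and we do not count their omission as a simplification.

We call dualizable objects *lisse*. A duality datum consists of finitely many objects, maps and equations. So in (F2), lisse objects descend to lisse objects. Since $B$ is faithful and exact, it detects isomorphisms and equality of subobjects.

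On a connected complex variety $Y$, the lisse objects form a Tannakian category with fibre functors $N\mapsto N_y:=(BN)_y$. For smooth $Y$ this is the category of motivic local systems, up to the shift by $\dim Y$. For a point it is Nori's category.

We use the Tannakian dictionary [DM] freely. In particular, a path $\gamma$ from $x$ to $y$ in $X(\mathbb C)$ gives an isomorphism of fibre functors, also written $\gamma$. Hence

$$\gamma\, G_x^\odot\,\gamma^{-1}=G_y^\odot. \tag{1}$$

### Classical facts

A *tensor construction* on $M$ is a finite direct sum of objects $M^{\otimes a}\otimes(M^\vee)^{\otimes b}$. A model of $M$ gives a model of each tensor construction.

Chevalley's theorem says that every closed subgroup of $\mathrm{GL}(M_x)$ is the stabilizer of a line in a tensor construction on $M_x$ [D, Proposition 3.1(a),(b)]. An $H_x$-stable line underlies a submotive, so we obtain:

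**(C)** For each $x$ there are a tensor construction $N$ on $M$ and a submotive $V\subset x^*N$ such that $H_x$ is the stabilizer in $\mathrm{GL}(M_x)$ of $BV\subset N_x$.

We also use the Riemann existence theorem and two facts about topological fundamental groups [Ko, Proposition 2.10].

**(P1)** If $U$ is a nonempty Zariski open subset of a normal irreducible complex variety $Y$, then $\pi_1(U)\to\pi_1(Y)$ is surjective.

**(P2)** If $T\to X$ is a dominant morphism of smooth connected complex varieties, then the image of $\pi_1(T)$ has finite index in $\pi_1(X)$.

The second follows from the first, because some locally closed subvariety of $T$ is finite étale over a dense open subset of $X$.

## 3. Two lemmas

**Lemma 2.** *Let $q:T\to Y$ be a dominant morphism of irreducible complex varieties that is surjective on $\pi_1$. Let $N$ be lisse on $Y$. Then every lisse subobject $\mathcal V\subset q^*N$ is the pullback of a lisse subobject of $N$.*

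*Proof.* By surjectivity on $\pi_1$, there is a sub-local system $L\subset BN$ with $q^*L=B\mathcal V$. Put

$$\mathcal V'=\ker\bigl(N\to q_*(q^*N/\mathcal V)\bigr).$$

The realization of the displayed map is the composite

$$BN\to BN/L\to q_*q^*(BN/L).$$

The second arrow is injective: the image of $q$ is dense in $Y(\mathbb C)$, and a section of a local system that vanishes on a dense set is zero. Thus $B\mathcal V'=L$. It follows that $\mathcal V'$ is lisse and $q^*\mathcal V'=\mathcal V$. ∎

By a *cover* of $(X,x)$ we mean a connected finite étale cover $e:X'\to X$ with a point $x'$ above $x$. By definition, a lisse object is *Artin* if it lies in $\langle e_*\mathbf 1\rangle$ for some cover $e$. The Artin objects form a Tannakian subcategory, closed under subquotients. Each of them becomes trivial on a cover, since by base change $e_*\mathbf 1$ becomes $\mathbf 1^{\oplus\deg e}$ on the Galois closure of $e$.

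Choose an Artin object of $\langle M\rangle$ on which the algebraic group $G_x/G_x^\odot$ acts faithfully, and a cover $(e_0,x_0)$ that trivializes it. The Tannaka group $G(e_0^*M,x_0)\subset G_x$ acts trivially on this object. Since $x^*M=x_0^*e_0^*M$, we get

$$H_x\subset G(e_0^*M,x_0)\subset G_x^\odot. \tag{2}$$

**Lemma 3.** *Let $N\in\langle M\rangle$. A subspace $W\subset N_x$ is $G_x^\odot$-stable if and only if there are a cover $(e,x')$ and a lisse subobject $\mathcal V\subset e^*N$ with $\mathcal V_{x'}=W$.*

*Proof.* If $W$ is $G_x^\odot$-stable, it is $G(e_0^*M,x_0)$-stable by (2). So it is the stalk of a lisse subobject of $e_0^*N$.

For the converse, consider the Tannaka group at $x$ of the category of all lisse objects on $X$. Let $K$ be the kernel of its action on the Artin objects. An object is Artin exactly when $K$ acts trivially on it. The image of $K$ in $G_x$ is therefore a normal subgroup, and the representations of the quotient are the Artin objects of $\langle M\rangle$. So this image is $G_x^\odot$, and it suffices to show that $K$ preserves $W$.

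The object $e_*\mathcal V$ is a lisse subobject of $e_*e^*N\cong N\otimes e_*\mathbf 1$, as one checks after applying $B$. Let $(\delta_z)_{z\in e^{-1}(x)}$ be the standard basis of $(e_*\mathbf 1)_x$. Then $K$ preserves the stalk

$$(e_*\mathcal V)_x=\bigoplus_z\mathcal V_z\otimes\delta_z\ \subset\ \bigoplus_z N_x\otimes\delta_z .$$

It also fixes each $\delta_z$, because $e_*\mathbf 1$ is Artin. Hence it preserves each $\mathcal V_z$, and in particular $W$. ∎

## 4. Spreading out one submotive

Suppose that $(X,M)$ has a model over an algebraically closed field $k\subset\mathbb C$. For $x\in X(\mathbb C)$, take the closure of the image of $x:\operatorname{Spec}\mathbb C\to X_k$, and let $S_x\subset X$ be its base change to $\mathbb C$. This is an irreducible, possibly singular, closed subvariety containing $x$.

**Proposition 4.**

(a) *For every $y\in S_x(\mathbb C)$ there is a path $\gamma$ from $x$ to $y$ such that $H_y\subset\gamma H_x\gamma^{-1}$.*

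(b) *If $S_x=X$, then $H_x=G_x^\odot$.*

*Proof.* Choose $V\subset x^*N$ as in (C), and put $W=BV$. Thus $H_x=\operatorname{Stab}(W)$. Let $N_k$ be the model of $N$.

*The construction.* By generic smoothness, $\mathbb C$ is the filtered union of its smooth finitely generated $k$-subalgebras $A$. For $A$ large, $x$ factors through a morphism $p_k:\operatorname{Spec}A\to X_k$. By (F2), after enlarging $A$, the inclusion $V\to x^*N$ is the pullback of a morphism of lisse objects

$$V_A\to p_k^*N_k\qquad\text{on }\operatorname{Spec}A.$$

Extend scalars from $k$ to $\mathbb C$ to obtain

$$p:T=\operatorname{Spec}(A\otimes_k\mathbb C)\to X.$$

The variety $T$ is smooth, and it is irreducible because $k$ is algebraically closed. The inclusion $A\subset\mathbb C$ defines a point $t\in T(\mathbb C)$ with $p(t)=x$. Since $t$ lies over the generic point of $\operatorname{Spec}A$, the closure of $p(T)$ is $S_x$. Pull back $V_A\to p_k^*N_k$ to $T$ and take its image. This is a lisse subobject

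$$\mathcal V\subset p^*N\qquad\text{with}\qquad\mathcal V_t=W.$$

*Proof of (a).* Embed $T$ as a closed subvariety of $\mathbb A^n\subset\mathbb P^n$. Let $\bar T$ be the normalization of the closure of the graph of $p$ in $\mathbb P^n\times X$. Then $T$ is a dense open subset of $\bar T$, and $p$ extends to a proper morphism $\bar p:\bar T\to X$ with image $S_x$. By (P1) and Lemma 2, $\mathcal V$ extends to a lisse subobject $\bar{\mathcal V}\subset\bar p^*N$.

Choose $u\in\bar T(\mathbb C)$ above $y$ and a path from $t$ to $u$. Let $\gamma$ be the image of this path in $X(\mathbb C)$. Then $\gamma W=\bar{\mathcal V}_u$, and this subspace underlies the submotive $u^*\bar{\mathcal V}\subset y^*N$. Therefore

$$H_y\subset\operatorname{Stab}(\gamma W)=\gamma H_x\gamma^{-1}.$$

*Proof of (b).* Now $p$ is dominant. By (P2) and the Riemann existence theorem, the image of $\pi_1(T,t)$ in $\pi_1(X,x)$ defines a cover $e:X'\to X$. Moreover $p=e\circ q$ for a morphism $q:T\to X'$ that is surjective on $\pi_1$. The morphism $q$ is dominant, because $X'$ is irreducible and finite over $X$.

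By Lemma 2, $\mathcal V$ descends to a lisse subobject of $e^*N$, with stalk $W$ at $q(t)$. Lemma 3 gives $G_x^\odot\subset\operatorname{Stab}(W)=H_x$. The reverse inclusion is (2). ∎

## 5. Proof of Theorem 1

**Parts (i) and (ii).** Start with a model over $k$; for (i), take $k=\mathbb C$. The field $\bar k$ is the filtered union of its countable algebraically closed subfields. By (F2), there is a model over one of them, say $k_0$. Form the subvarieties $S_x$ with respect to $k_0$. There are only countably many of them.

Let $x\in\mathrm{EL}(M)$. Proposition 4(b) gives $S_x\neq X$. For $y\in S_x(\mathbb C)$, Proposition 4(a) and (1) give

$$H_y\subset\gamma H_x\gamma^{-1}\subsetneq\gamma\, G_x^\odot\gamma^{-1}=G_y^\odot,$$

so $y\in\mathrm{EL}(M)$. Hence

$$\mathrm{EL}(M)=\bigcup_{x\in\mathrm{EL}(M)}S_x(\mathbb C),$$

which proves (i).

The complex points of an irreducible variety are not covered by countably many strict closed subvarieties. So every irreducible closed subvariety contained in $\mathrm{EL}(M)$ lies in one of these $S_x$. A maximal irreducible one therefore equals some $S_x$, and a maximal closed subvariety is a finite union of them. In both cases it is defined over $k_0\subset\bar k$. This proves (ii).

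**Part (iii).** Automorphisms of $\mathbb C$ need not respect the Betti fibre functor, so we use a criterion that does not mention it:

> $(\ast)$ We have $x\notin\mathrm{EL}(M)$ if and only if, for every tensor construction $N$ on $M$ and every subobject $V\subset x^*N$, there are a cover $(e,x')$ and a dualizable subobject $\mathcal V\subset e^*N$ with $x'^*\mathcal V=V$.

Indeed, by Lemma 3 the condition says that $G_x^\odot$ preserves every $H_x$-stable subspace of every $N_x$. By (C) and (2), this is equivalent to $H_x=G_x^\odot$.

The condition in $(\ast)$ involves only schemes, the tensor categories $\mathcal M(-)$ and their pullback functors. By (F1), it depends only on the isomorphism class of the pair consisting of the morphism of schemes $x:\operatorname{Spec}\mathbb C\to X$ and the object $M$.

Let $\sigma\in\mathrm{Aut}(\mathbb C/k)$. Put $s=\operatorname{Spec}\sigma$, and let $\alpha=\mathrm{id}\times s$ be the induced automorphism of the scheme $X=X_k\times_k\operatorname{Spec}\mathbb C$. The conjugate point $\sigma x$ satisfies

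$$\alpha\circ(\sigma x)=x\circ s.$$

Also $\alpha^*M\cong M$, because $M$ is pulled back from $X_k$. Thus the pairs $(\sigma x,M)$ and $(x,M)$ are isomorphic, and $\sigma$ preserves $\mathrm{EL}(M)$. The last assertion of (iii) follows because every element of $\mathrm{Gal}(\bar k/k)$ extends to an automorphism of $\mathbb C$. ∎

## 6. Splitting loci

Proposition 4 also gives Terenzi's results on splitting loci [T, Theorems 4.13 and 4.23, Propositions 4.20 and 4.25].

For an exact sequence $\mathfrak S:0\to M'\to M\to M''\to0$ of lisse objects, let $\mathrm{SL}(\mathfrak S)$ be the set of $x$ such that $x^*\mathfrak S$ splits. Let $\mathrm{WL}(M)$ be the set of $x$ such that $x^*M$ is semisimple.

**Corollary 5.** *If $\mathfrak S$ does not split, then $\mathrm{SL}(\mathfrak S)\subset\mathrm{EL}(M)$. If $M$ is not semisimple, then $\mathrm{WL}(M)\subset\mathrm{EL}(M)$. In each case the locus satisfies (i)–(iii) of Theorem 1, where for (iii) in the first case $\mathfrak S$ is assumed to have a model over $k$.*

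*Proof.* The sequence $x^*\mathfrak S$ splits exactly when $M_x\to M''_x$ has an $H_x$-equivariant section. Transporting such a section along the path of Proposition 4(a) gives an $H_y$-equivariant section at $y$. So $x\in\mathrm{SL}(\mathfrak S)$ implies $S_x(\mathbb C)\subset\mathrm{SL}(\mathfrak S)$.

The group $G_x/G_x^\odot$ is finite, since the Tannaka group of $e_*\mathbf 1$ acts faithfully by automorphisms of the algebra $\mathbb Q^{e^{-1}(x)}$. If $x\notin\mathrm{EL}(M)$, an $H_x$-equivariant section is $G_x^\odot$-equivariant. Its average over $G_x/G_x^\odot$ then splits $\mathfrak S$. Hence $\mathrm{SL}(\mathfrak S)\subset\mathrm{EL}(M)$ when $\mathfrak S$ does not split.

For $\mathrm{WL}(M)$ we use weights. A motivic local system has a finite weight filtration $W_\bullet$, and it is semisimple exactly when this filtration splits [IM, Proposition 6.17 and Theorem 6.24]. The filtration is compatible with fibres, because $x^*$ does not increase weights and commutes with duals. So $\mathrm{WL}(M)$ is the intersection of the splitting loci of the sequences

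$$0\to W_aM\to M\to M/W_aM\to0.$$

If $M$ is not semisimple, at least one of these sequences does not split.

Thus each of the two loci lies in $\mathrm{EL}(M)$ and contains $S_x(\mathbb C)$ whenever it contains $x$. Parts (i) and (ii) follow as in Section 5. For (iii), note that $(\sigma x)^*\cong s^*x^*$ as functors on $\mathcal M(X_k)$. The functor $s^*$ is an autoequivalence of $\mathcal M(\operatorname{Spec}\mathbb C)$, so it preserves splitting and semisimplicity. ∎
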